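\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[A sharp finite-size bound for isotropic models]{A sharp finite-size bound for the entropy of isotropic shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider any nearest neighbor shift of finite type on $\Z^2$ with $q$ letters and a single symmetric adjacency rule for both directions, or any weighted model of this kind. Let $h$ be its entropy (or pressure), and $c_m$ the entropy per unit length of a cylinder of even circumference $m$. We prove that $0\le c_m/m-h\le C(\ln q)^2/m^2$ for an absolute constant $C$, and that $(c_{m+2}-c_m)/2$ approaches $h$ at the same rate. No mixing, uniqueness or solvability is assumed. The order $m^{-2}$ is exactly that of the critical Ising model. In physical terms, every such model has finite central charge, bounded in terms of $q$ alone. The proof writes $e^h$ as a completely bounded norm and perturbs that norm by complex interpolation. We also give a strongly irreducible shift of finite type whose strip entropy differences have no limit.
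\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The topological entropy $h$ of a $\Z^2$ shift of finite type (SFT) is rarely known exactly. It is usually estimated from the entropy $h_n$ of a strip of height $n$, or from the entropy $c_m$ of a cylinder of circumference $m$. Each is the logarithm of an eigenvalue of a finite matrix. The basic problem is to say how good these estimates are.

For the hard square shift, Pavlov \cite{Pa} proved that $h_{n+1}-h_n\to h$ exponentially fast. He asked for explicit constants, for a larger class of SFTs, and for higher dimensions. His proof and its extensions (\cite{MP}, \cite{ABMP}) depend on exponential decay of correlations. This is hard to verify, and it fails at critical points.

We study the whole class to which the hard square shift naturally belongs. An \emph{isotropic model} is given by a symmetric nonnegative $q\times q$ matrix $A$, and each pair of adjacent sites with letters $a,b$ receives the weight $A_{ab}$. If $A$ is a $0$-$1$ matrix, this is the SFT of homomorphisms from $\Z^2$ to a graph, called a \emph{hom-shift}. Examples of isotropic models are proper colorings, the hard-core and Widom--Rowlinson models at any activity, and the Ising and Potts models with either sign of coupling, at any temperature and in any field.

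For this class, symmetry gives $h\le c_m/m$ for even $m$, together with companion lower bounds (\cite{E}, \cite{Fr}, \cite{CW}). The general error estimates in the literature come from comparing boundary with volume, and have order $1/m$; see \cite{Bu} and \cite{Sv} for recent explicit bounds of this kind. Conformal field theory predicts something better. At a critical point one expects
\[
\frac{c_m}{m}-h\sim\frac{\pi c}{6m^2},
\]
where $c$ is the central charge (\cite{BCN}, \cite{Af}). Zamolodchikov's $c$-theorem \cite{Z} suggests that $c$ is limited by the number of microscopic degrees of freedom. Both arguments presuppose a continuum field theory. Our main result proves the resulting upper bound directly on the lattice.

Throughout, $q\ge2$ and $K=2\cdot10^8(\ln q)^2$. We have not tried to optimize the numerical constant.

\begin{theorem}\label{main}
For every isotropic model with $q$ letters and every even $m\ge4$,
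\[
0\le\frac{c_m}{m}-h\le\frac{K}{m^2}.
\]
For every even $m\ge8$,
\[
0\le h-\frac{c_{m+2}-c_m}{2}\le\frac{4K}{m^2}.
\]
\end{theorem}

In particular, the upper central charge $\frac6\pi\limsup m^2(c_m/m-h)$, taken along even $m$, is finite for every isotropic model, and is at most $6K/\pi$. For hard squares the bounds are uniform in the activity, through any phase transition.

Theorem~\ref{main} comes from a bound on the entire spectrum of the transfer matrix $T_n$ of the strip with free boundary. We write $\|T\|_m=(\tr|T|^m)^{1/m}$ for the Schatten norm.

\begin{theorem}\label{schatten}
For every isotropic model, every $n\ge1$ and every real $m\ge4$,
\[
\|T_n\|_m\le\Big(\sum_{a,b}A_{ab}\Big)\exp\Big((n-1)\Big(h+\frac K{m^2}\Big)\Big).
\]
\end{theorem}

These results give explicit rates for a large class of SFTs, as in the first two questions of \cite{Pa}, but they fall short of those questions in two ways. The rate is polynomial, which is unavoidable in this generality. It is also a rate for cylinders, and we do not obtain one for the free differences $h_{n+1}-h_n$. We prove nothing in higher dimensions.

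The proof has three steps. First, reflection in the coordinate axes shows that $e^h$ is the completely bounded norm of the matrix which flips one corner of a lattice path. This is a form of Baxter's variational principle \cite{Ba}, and its proof is the usual reflection positivity argument \cite{FILS}. Second, this norm belongs to a family, in which one may picture the unit square deformed into a quadrilateral. Reflection in the diagonal forces a suitable deformation of size $u$ to cost only a factor $e^{O(u^2)}$. Third, a row of such quadrilaterals forms a wedge of angle about $u$, and its norm controls $\|T_n\|_{2/u}$.

The second step is the heart of the paper. It is a Banach space analogue of the Gaussian estimates for self-adjoint operators of Combes--Thomas \cite{CT} and Carne--Varopoulos \cite{Ca}. Its use of a complex sector is inspired by Pisier's work on holomorphic semigroups \cite{Pi3}. Axis and diagonal mirrors have also been combined recently, in a different way, to study rotation invariance of two-point functions \cite{Q}.

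\section{Definitions}\label{defns}

Let $\Sigma=\{1,\dots,q\}$, and let $A$ be a nonzero symmetric $\Sigma\times\Sigma$ matrix with nonnegative entries. For a finite graph $\Gamma$, put
\[
Z(\Gamma)=\sum_{x\in\Sigma^{V(\Gamma)}}\ \prod_{\{i,j\}\in E(\Gamma)}A_{x_ix_j}.
\]
We write $P_n$ for the path on $n$ vertices, $C_m$ for the cycle on $m$ vertices, and $\times$ for the Cartesian product of graphs.

\begin{definition}
The \textbf{strip entropy}, the \textbf{cylinder entropy} and the \textbf{entropy} of $A$ are
\[
h_n=\lim_{l\to\infty}\frac{\ln Z(P_n\times P_l)}{l},\qquad
c_m=\lim_{l\to\infty}\frac{\ln Z(C_m\times P_l)}{l},\qquad
h=\lim_{n\to\infty}\frac{h_n}{n}.
\]
\end{definition}

We may rescale $A$ so that its entries are at most $1$. Then these limits exist by subadditivity, and $h$ is also the growth rate per site of $Z(P_n\times P_l)$. For a hom-shift, $h$ is the topological entropy, and $h_n\ge nh\ge0$. In general $h$ is the pressure.

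Weights on letters can be absorbed into $A$. For instance, the hard-core model with activity $\lambda$ has
\[
A=\begin{pmatrix}1&\lambda^{1/4}\\ \lambda^{1/4}&0\end{pmatrix}.
\]

\begin{definition}
The \textbf{transfer matrix} $T_n$ is the symmetric matrix indexed by $\Sigma^n$ with entries
\[
T_n(a,b)=\prod_{i=1}^nA_{a_ib_i}\prod_{i=1}^{n-1}\big(A_{a_ia_{i+1}}A_{b_ib_{i+1}}\big)^{1/2}.
\]
\end{definition}

As usual, $h_n=\ln\|T_n\|$, where $\|\cdot\|$ is the operator norm. Also $\tr T_n^m=Z(C_m\times P_n)$, so for even $m\ge4$,
\begin{equation}\label{cm}
c_m=\lim_{n\to\infty}\frac1n\ln\|T_n\|_m^m .
\end{equation}

We now cut $T_n$ into unit squares. Let $V$ be the Hilbert space with orthonormal basis $(e_{ab})_{a,b\in\Sigma}$. It records the letters at the two ends of an edge. Let $J$ be the unitary with $Je_{ab}=e_{ba}$. A square with letters $\begin{smallmatrix}a&c\\ b&d\end{smallmatrix}$ has weight
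\[
w^{cd}_{ab}=(A_{ab}A_{cd}A_{ac}A_{bd})^{1/2}.
\]

\begin{definition}
The \textbf{square map} $W:V\to V\otimes V\otimes V$ and the \textbf{corner flip} $G:V\otimes V\to V\otimes V$ are given by
\[
We_{ab}=\sum_{c,d}w^{cd}_{ab}\,e_{ac}\otimes e_{cd}\otimes e_{bd},\qquad
G(e_{ca}\otimes e_{a'b})=\delta_{aa'}\sum_dw^{cd}_{ab}\,e_{cd}\otimes e_{db}.
\]
\end{definition}

Thus $W$ replaces the left side of a square by the top, right and bottom sides, and $G$ replaces the path $c,a,b$ by the path $c,d,b$. Let $\eta=\sum_{a,c}e_{ac}\otimes e_{ca}$, and let $\eta^*$ be the linear functional on $V\otimes V$ with the same coefficients. Directly from the definitions,
\begin{equation}\label{WG}
G=(\eta^*\otimes I\otimes J)(I\otimes W),\qquad
Wv=(I\otimes I\otimes J)(I\otimes G)(\eta\otimes v).
\end{equation}

The diagonal symmetry of the model enters only through the following fact:
\begin{equation}\label{psd}
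G\text{ is positive semidefinite.}
\end{equation}
Indeed, $G=X^*X$, where $X(e_{ca}\otimes e_{a'b})=\delta_{aa'}(A_{ca}A_{ab})^{1/2}e_{cb}$.

\section{Some preliminaries}\label{prelims}

We need some standard facts about operator spaces. All of our spaces are finite dimensional. All Hilbert spaces have a fixed orthonormal basis, and inner products are linear in the first variable.

An operator space $E$ carries a norm on each matrix space $M_N(E)=M_N\otimes E$. The \textbf{completely bounded norm} $\|S\|_{cb}$ of a map $S:E\to F$ is the supremum over $N$ of the norms of $I\otimes S:M_N(E)\to M_N(F)$. If $E$ or $F$ is $\C$, it equals the ordinary norm.

For a Hilbert space $H$, the \textbf{column space} $H(0)$ and the \textbf{row space} $H(1)$ give $\sum_ix_i\otimes e_i$ the norms $\|\sum_ix_i^*x_i\|^{1/2}$ and $\|\sum_ix_ix_i^*\|^{1/2}$, respectively. For $0<\theta<1$, let $H(\theta)=[H(0),H(1)]_\theta$ be the complex interpolation space.

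We denote the Haagerup tensor product by juxtaposition. A \textbf{chain} is a space $H_1(\theta_1)\cdots H_k(\theta_k)$, and the numbers $\theta_i\in[0,1]$ are its \textbf{labels}. Its underlying vector space is $H_1\otimes\dots\otimes H_k$. It may help to picture a polygonal path whose $i$th edge has direction $\pi\theta_i$.

In the next proposition, (a)--(g) are from Chapters 2, 5, 7 and 10 of \cite{Pi2}, and (h) is the case $p=2$ of Lemma 1.7 of \cite{Pi1}.

\begin{proposition}\label{facts}\
\begin{enumerate}
\item[(a)] The Haagerup product is associative with unit $\C$, and satisfies $\|S\otimes S'\|_{cb}\le\|S\|_{cb}\|S'\|_{cb}$.
\item[(b)] $H(\theta)H'(\theta)=(H\otimes H')(\theta)$. The completely bounded norm of a map $H(\theta)\to H'(\theta)$ equals its operator norm.
\item[(c)] {\rm(Kouba's theorem, with reiteration.)} Complex interpolation with parameter $s$, between the chains with labels $(\theta_i)$ and $(\theta_i')$ on the same Hilbert spaces, gives the chain with labels $((1-s)\theta_i+s\theta_i')$. This identification is completely isometric.
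\item[(d)] $M_N(E)=\C^N(0)\,E\,\C^N(1)$. In particular, $H(0)H(1)$ is the space of matrices with the operator norm.
\item[(e)] Under the bilinear pairing, the dual of $H_1(\theta_1)\cdots H_k(\theta_k)$ is $H_1(1-\theta_1)\cdots H_k(1-\theta_k)$. Reversing the factors is an isometry from $H_1(\theta_1)\cdots H_k(\theta_k)$ onto $H_k(1-\theta_k)\cdots H_1(1-\theta_1)$. Conjugating all coefficients preserves the norm of a chain.
\item[(f)] In $M_N(H(\frac12))$ we have $\|\sum_ix_i\otimes e_i\|^2=\|\sum_ix_i\otimes\overline{x_i}\|$. For any two families of matrices,
\[
\Big\|\sum_ix_i\otimes\overline{y_i}\Big\|^2\le\Big\|\sum_ix_i\otimes\overline{x_i}\Big\|\,\Big\|\sum_iy_i\otimes\overline{y_i}\Big\|.
\]
\item[(g)] The identity maps $H(0)\to H(1)$ and $H(1)\to H(0)$ have completely bounded norm $(\dim H)^{1/2}$.
\item[(h)] For $S:E\to F$, the norm $\|S\|_{cb}$ is the supremum over $H$ of the ordinary norms of
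\[
I\otimes S\otimes I:H(\tfrac12)EH(\tfrac12)\to H(\tfrac12)FH(\tfrac12).
\]
\end{enumerate}
\end{proposition}

Our first lemma says that the polygonal path can be rotated.

\begin{lemma}\label{rotate}
Let $|t|\le\frac12$. Suppose that adding $t$ keeps all labels below in $[0,1]$.
\begin{enumerate}
\item[(i)] Adding $t$ to all labels of a chain does not change the norm of any tensor.
\item[(ii)] Adding $t$ to all labels of two chains does not change the completely bounded norm of any map between them.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we may assume that $t>0$. By (c), the chain with labels $(\theta_i)$ interpolates with parameter $t$ between the chain with labels $(\theta_i/(1-t))$ and the chain with all labels $0$. The chain with labels $(\theta_i+t)$ is obtained in the same way, with $1$ in place of $0$. By (b), a chain with constant labels has the Hilbert space norm. So we are interpolating the same pair of Banach spaces in both cases.

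For (ii), compute the original completely bounded norm by (h). Add $t$ to every label, including the two outer labels $\frac12$. By (i), the ordinary norms in (h) do not change. By (a), they are now at most the new completely bounded norm. The reverse inequality follows on using $-t$.
\end{proof}

\begin{lemma}\label{lip}
The identity $V(\theta)\to V(\theta')$ has completely bounded norm at most $q^{|\theta-\theta'|}$.
\end{lemma}

\begin{proof}
Let $s=|\theta-\theta'|$, and choose $\theta_0\in[0,1]$ with $(1-s)\theta_0=\min(\theta,\theta')$. The two spaces are $[V(\theta_0),V(0)]_s$ and $[V(\theta_0),V(1)]_s$, in some order. Now interpolate the identity map, using (g) and $\dim V=q^2$.
\end{proof}

The central estimate uses only the following structure.

\begin{definition}
A \textbf{self-dual scale} with constant $L\ge1$ is a family of norms $\|\cdot\|_\tau$ on $\C^N$, for $-1\le\tau\le1$, with these properties.
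\begin{enumerate}
\item[(i)] $\|\cdot\|_\tau$ interpolates between $\|\cdot\|_{-1}$ and $\|\cdot\|_1$ with parameter $(1+\tau)/2$.
\item[(ii)] $\|\cdot\|_0$ is the Euclidean norm, and $\|x\|_{-\tau}=\sup\{|\langle x,y\rangle|:\|y\|_\tau\le1\}$.
\item[(iii)] $\|x\|_\tau\le e^{L|\tau-\tau'|}\|x\|_{\tau'}$ for all $\tau,\tau'$.
\end{enumerate}
A function $f$ from the strip $|\re z|\le1$ to $\C^N$ is \textbf{admissible} if it is continuous, is analytic in the interior, and satisfies $\|f(z)\|_{\re z}\le1$ everywhere.
\end{definition}

Suppose that $\|x\|_{\re z}<1$. By the definition of complex interpolation (\cite{BL}, Chapter 4), there is an admissible $f$ with $f(z)=x$.

\begin{lemma}\label{halfdisc}
Fix a self-dual scale and $t\in\mathbb R$, and let $D_t=\{z:|z-it|\le1,\ \re z\ge0\}$. Let $v:D_t\to\C^N$ be continuous, and analytic in the interior. Suppose that $\|v(z)\|_{\re z}\le1$ on the semicircle, and that $\|v(z)\|_0\le\rho\le1$ on the diameter. Then $\|v(\frac12+it)\|_{1/2}\le\rho^{2/5}$.
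\end{lemma}

\begin{proof}
For admissible $\varphi$, the function $\langle v(z),\varphi(-\bar z)\rangle$ is analytic, and its modulus is at most $\|v(z)\|_{\re z}$. Seen from $\frac12+it$, the diameter has harmonic measure $1-\frac4\pi\arctan\frac12>\frac25$. By the two-constants theorem, the function has modulus at most $\rho^{2/5}$ at that point. Now take the supremum over $\varphi$.
\end{proof}

\section{Main body}\label{body}

We begin by bounding the undeformed square in terms of the entropy.

\begin{proposition}\label{tight}
The map $G:V(1)V(\frac12)\to V(\frac12)V(1)$ has completely bounded norm at most $e^h$.
\end{proposition}

\begin{proof}
Viewed as a matrix, $\eta$ is the unitary $J$. So $\eta$ has norm $1$ in $V(0)V(1)$, and $\eta^*$ has norm $1$ on $V(1)V(0)$. By \eqref{WG}, it suffices to prove the bound for $W:V(\frac12)\to V(0)V(\frac12)V(1)$.

For pairs $v=ab$ and $v'=cd$, let $W_{vv'}$ be the operator on $V$ which sends $e_{bd}$ to $w^{cd}_{ab}e_{ac}$ and kills the other basis vectors. Reflecting the square from left to right gives
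\begin{equation}\label{mirror}
W_{v'v}=JW_{vv'}J.
\end{equation}
An element of $M_N(V(\frac12))$ is a family $F=(F_v)$ of matrices. By (d), applying $I\otimes W$ gives the family
\[
(WF)_{v'}=\sum_vF_v\otimes W_{vv'},
\]
regarded as an element of $M_{Nq^2}(V(\frac12))$. Let $\alpha_k$ be the norm of the $k$th iterate $W^kF$. We must show that $\alpha_1\le e^h\alpha_0$, and we may assume that $\alpha_1>0$.

By \eqref{mirror}, for any families $F$ and $F'$, the operators
\[
\sum_v(WF)_v\otimes\overline{F'_v}\qquad\text{and}\qquad\sum_vF_v\otimes\overline{(WF')_v}
\]
are unitarily equivalent. Apply this to the families $W^{k-1}F$ and $W^kF$. Then (f) gives $\alpha_k^2\le\alpha_{k-1}\alpha_{k+1}$, and so
\begin{equation}\label{growth}
\alpha_k\ge\alpha_0(\alpha_1/\alpha_0)^k.
\end{equation}

On the other hand, $(W^kF)_{v'}=\sum_vF_v\otimes R_{vv'}$, where
\[
R_{vv'}=\sum_{v_1,\dots,v_{k-1}}W_{vv_1}\otimes W_{v_1v_2}\otimes\dots\otimes W_{v_{k-1}v'}
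\]
is a row of $k$ squares with prescribed ends. This matrix has nonnegative entries, and it vanishes unless $A_vA_{v'}>0$. The sum $\sum_{v,v'}(A_vA_{v'})^{1/2}R_{vv'}$ is $T_{k+1}$, padded with zero rows and columns. Hence $\alpha_k\le B\|T_{k+1}\|$ for some $B$ independent of $k$. Since $\|T_{k+1}\|^{1/k}\to e^h$, comparison with \eqref{growth} finishes the proof.
\end{proof}

We now come to the perturbation estimate. Property (iii) of a scale would give the factor $e^{2Lu}$ below. Positivity replaces $u$ by $u^2$.

\begin{theorem}\label{gauss}
Fix a self-dual scale with constant $L$. Let $P$ be a positive semidefinite matrix such that $\|Px\|_{-1/2}\le\|x\|_{1/2}$ for all $x$. Then for all $x$ and all $0\le u\le\frac12$,
\[
\|Px\|_{-1/2+u}\le\exp(10^7L^2u^2)\,\|x\|_{1/2+u}.
\]
\end{theorem}

\begin{proof}
For admissible $f$ and $g$, define
\[
b(\zeta)=\big\langle Pf(\tfrac12+\zeta),\,g(\tfrac12-\bar\zeta)\big\rangle,\qquad
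k(z)=\langle f(z),g(-\bar z)\rangle .
\]
By duality, it suffices to show that $|b(u)|\le\exp(10^7L^2u^2)$. The function $k$ is analytic for $|\re z|<1$, and $|k|\le1$. After multiplying $g$ by a constant of modulus $1$, we may assume that $k(0)\ge0$.

The function $b$ is analytic for $|\re\zeta|<\frac12$, and $|b(\zeta)|\le e^{2L|\re\zeta|}$ on the closed strip. If $u\ge\frac1{4L}$, this already gives $|b(u)|\le e^{8L^2u^2}$. So assume that $u<\frac1{4L}$. Cauchy's estimate on circles of radius $\frac1{4L}$ gives
\begin{equation}\label{cauchy}
|b''(\zeta)|\le32eL^2\le87L^2\qquad\text{for }|\re\zeta|\le\tfrac1{4L}.
\end{equation}
Put $\delta=1-|b(0)|\in[0,1]$. Our goal is to show that $|b'(0)|=O(L\sqrt\delta)$.

\smallskip
\emph{Step 1: $b$ lies in a sector.} We claim that
\begin{equation}\label{sector}
\re b(it)+\tfrac1{24}|\im b(it)|\le1\qquad\text{for }|t|\le\tfrac14.
\end{equation}

The function $p=1-k$ has nonnegative real part, and $p(0)$ is real. If $p(0)=0$, then $p$ vanishes identically. Otherwise write $p/p(0)=(1+\psi)/(1-\psi)$, where $|\psi|\le1$ and $\psi(0)=0$. The map $\tan(\pi z/4)$ takes the strip onto the unit disc, so Schwarz's lemma gives $|\psi(iy)|\le\tanh(\pi|y|/4)$. In either case,
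\begin{equation}\label{psector}
|\im p(iy)|\le\sinh(\pi|y|/2)\re p(iy)\le\tfrac72\re p(iy)\qquad\text{for }|y|\le\tfrac54.
\end{equation}

Fix $|t|\le\frac14$ and a sign. On the half-disc $D_t$, define
\[
\mu(z)=\pm\frac i8\cdot\frac{1-(z-it)}{1+(z-it)},\qquad
v=\frac{(1+\mu)f+(1-\mu)g}{2}.
\]
On the semicircle, $\mu$ is real and $|\mu|\le\frac18$. There $v$ is a convex combination of $f$ and $g$, so $\|v(z)\|_{\re z}\le1$.

On the diameter we have $|\mu|=\frac18$ and $\langle f,g\rangle=k=1-p$. Expanding the Euclidean norm and using \eqref{psector} gives
\begin{align*}
4\|v\|_0^2&\le|1+\mu|^2+|1-\mu|^2+2\re\big[(1+\mu)(1-\bar\mu)(1-p)\big]\\
&=4-2\re\big[(1-|\mu|^2+2i\im\mu)\,p\big]\\
&\le4-2\big(\tfrac{63}{64}-\tfrac14\cdot\tfrac72\big)\re p\le4.
\end{align*}
By Lemma~\ref{halfdisc}, $\|v(\frac12+it)\|_{1/2}\le1$.

Now evaluate everything at $\frac12+it$. There $\mu=i\gamma$ with $\gamma=\pm\frac1{24}$, and $\langle Pf,g\rangle=b(it)$. Positivity of $P$ gives $\langle Pf,f\rangle+\langle Pg,g\rangle\ge2\re b(it)$. Therefore
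\begin{align*}
4\ge4\langle Pv,v\rangle
&=(1+\gamma^2)\big(\langle Pf,f\rangle+\langle Pg,g\rangle\big)+2\re\big[(1+i\gamma)^2b(it)\big]\\
&\ge4\big(\re b(it)-\gamma\im b(it)\big).
\end{align*}
The two choices of sign give \eqref{sector}.

\smallskip
\emph{Step 2: $b(0)$ is near the vertex of the sector.} We claim that
\begin{equation}\label{vertex}
1-\re b(0)\le51\delta.
\end{equation}

Write $b(0)=(1-\delta)\omega$ with $|\omega|=1$, and now let $v=(f+\omega g)/2$. Evaluating at the point $\frac12$ and using positivity of $P$, we get
\[
\|v\|_{1/2}^2\ge\langle Pv,v\rangle\ge\re\langle Pf,\omega g\rangle=1-\delta.
\]
The function $1-\re(\bar\omega k)$ is nonnegative and harmonic on the strip. Its value at $0$ is $s=1-k(0)\re\omega$. By Harnack's inequality, its value at $iy$ is at least $e^{-\pi|y|/2}s$, which is at least $s/5$ for $|y|\le1$. So on the diameter of $D_0$,
\[
\|v\|_0^2\le\tfrac12\big(1+\re(\bar\omega k)\big)\le1-\tfrac s{10}.
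\]
Lemma~\ref{halfdisc} now gives $1-\delta\le(1-\frac s{10})^{2/5}\le1-\frac s{25}$, so $s\le25\delta$.

Since $0\le k(0)\le1$, we have $s\ge\min(1,1-\re\omega)$. Hence $1-\re\omega\le2s\le50\delta$. As $1-\re b(0)\le1-\re\omega+\delta$, this proves \eqref{vertex}.

\smallskip
\emph{Step 3: the derivative is small.} Put
\[
\chi_\pm(t)=1-\re b(it)\pm\tfrac1{24}\im b(it).
\]
On $[-\frac14,\frac14]$ these functions are nonnegative by \eqref{sector}, and $|\chi_\pm''|\le88L^2$ by \eqref{cauchy}. So Taylor's formula gives
\[
|\chi_\pm'(0)|\le\frac{\chi_\pm(0)}t+44L^2t\qquad\text{for }0<t\le\tfrac14.
\]
By \eqref{vertex}, $\chi_+(0)+\chi_-(0)\le102\delta$. Take $t=\sqrt\delta/(4L)$, or let $t\to0$ if $\delta=0$. We get $|\chi_+'(0)|+|\chi_-'(0)|\le430L\sqrt\delta$.

Finally, $\re b(it)=1-\frac12(\chi_++\chi_-)$ and $\im b(it)=12(\chi_+-\chi_-)$. Hence $|b'(0)|\le5375L\sqrt\delta$. Using \eqref{cauchy} again and completing the square in $\sqrt\delta$, we obtain
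\[
|b(u)|\le1-\delta+5375Lu\sqrt\delta+44L^2u^2\le1+10^7L^2u^2.\qedhere
\]
\end{proof}

\begin{corollary}\label{bent}
For $0\le u\le\frac12$, the map $W:V(\frac12-u)\to V(0)V(\frac12)V(1-u)$ has completely bounded norm at most $e^{h+Ku^2/4}$.
\end{corollary}

\begin{proof}
Fix a Hilbert space $H$, and let $\|\cdot\|_\tau$ be the norm of the chain
\[
H(\tfrac12)\,V(\tfrac{1+\tau}2)\,V(\tfrac{1-\tau}2)\,H(\tfrac12).
\]
By Proposition~\ref{facts} and Lemma~\ref{lip}, these norms form a self-dual scale with constant $L=2\ln q$.

Let $P=e^{-h}\,I\otimes G\otimes I$. It is positive semidefinite by \eqref{psd}. By Proposition~\ref{tight} and Lemma~\ref{rotate}, the map $G:V(\frac34)V(\frac14)\to V(\frac14)V(\frac34)$ has completely bounded norm at most $e^h$. So $P$ satisfies the hypothesis of Theorem~\ref{gauss}. Also $10^7L^2\le K/4$. Since $H$ was arbitrary, that theorem and (h) show that
\[
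G:V(\tfrac34+\tfrac u2)V(\tfrac14-\tfrac u2)\to V(\tfrac14+\tfrac u2)V(\tfrac34-\tfrac u2)
\]
has completely bounded norm at most $e^{h+Ku^2/4}$.

Add $\frac14-\frac u2$ to all labels. By Lemma~\ref{rotate}, the same bound holds for
\[
G:V(1)V(\tfrac12-u)\to V(\tfrac12)V(1-u).
\]
The corollary now follows from the second identity in \eqref{WG}, because $\eta$ has norm $1$ in $V(0)V(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{schatten}]
Let $u=2/m\le\frac12$. Let $\xi=\sum_{a,b}A_{ab}^{1/2}e_{ab}$, so that $\|\xi\|^2=\sum_{a,b}A_{ab}$. Put $H_k=V^{\otimes k}$, and define $F_k\in H_k\otimes V\otimes H_k$ by
\[
F_0=\xi,\qquad F_{k+1}=(I\otimes W\otimes I)F_k.
\]
Write $N_k(\theta_1,\theta_2,\theta_3)$ for the norm of $F_k$ in $H_k(\theta_1)V(\theta_2)H_k(\theta_3)$. Corollary~\ref{bent}, together with (a) and (b), gives
\begin{equation}\label{step}
N_{k+1}(0,\tfrac12,1-u)\le e^{h+K/m^2}\,N_k(0,\tfrac12-u,1-u).
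\end{equation}

The tensor $F_k$ is a row of $k$ squares, and this row is symmetric from top to bottom. Precisely, $F_k$ is unchanged if we reverse its $2k+1$ factors and apply $J$ to the middle one. By (e) and then Lemma~\ref{rotate},
\[
N_k(0,\tfrac12,1-u)=N_k(u,\tfrac12,1)=N_k(0,\tfrac12-u,1-u).
\]
We can therefore iterate \eqref{step}, and we find that
\[
N_{n-1}(0,\tfrac12,1-u)\le\|\xi\|\,e^{(n-1)(h+K/m^2)}.
\]

Apply the functional $\langle\,\cdot\,,\xi\rangle$, whose norm is $\|\xi\|$, to the middle factor of $F_{n-1}$. The result lies in $H_{n-1}(0)H_{n-1}(1-u)$. As a matrix it is $T_n$, up to zero padding and permutations of rows and columns.

By (b), (c) and (d), the norm of this last chain interpolates with parameter $u$ between the operator norm and the Hilbert--Schmidt norm. It is thus the Schatten norm with exponent $2/u=m$. Hence $\|T_n\|_m\le\|\xi\|^2e^{(n-1)(h+K/m^2)}$.
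\end{proof}

The same iteration with $u=0$ shows that equality holds in Proposition~\ref{tight}.

\begin{proof}[Proof of Theorem~\ref{main}]
For real $m\ge4$, put
\[
E(m)=\limsup_{n\to\infty}\frac1n\ln\tr|T_n|^m-mh.
\]
Since $\|T_n\|_m\ge\|T_n\|$, Theorem~\ref{schatten} gives $0\le E(m)\le K/m$. By \eqref{cm}, $E(m)=c_m-mh$ for even $m$. This proves the first assertion.

The function $E$ is convex, being an upper limit of convex functions. It is also bounded, and hence nonincreasing. So for even $m\ge8$,
\[
0\le h-\frac{c_{m+2}-c_m}2=\frac{E(m)-E(m+2)}2\le\frac{E(m/2)-E(m)}{m/2}\le\frac{4K}{m^2}.\qedhere
\]
\end{proof}

Theorem~\ref{schatten} also gives information about strips with free boundary. The first bound below grows like $\sqrt n$, as the density of states of a conformal theory does. The second limits how much information can travel along a strip.

\begin{corollary}\label{cardy}
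For every hom-shift with $q$ letters and every $n$, the following hold.
\begin{enumerate}
\item[(i)] For $r\ge0$, the number of eigenvalues of $T_n$ with modulus at least $e^{-r}\|T_n\|$ is at most $\exp\big(2\sqrt{Kn(r+2\ln q)}\big)$.
\item[(ii)] Under any ergodic measure of maximal entropy of the strip of height $n$, the mutual information between two columns at distance $j\ge2$ is at most $Kn/(2j)+4j\ln q$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\|T_n\|\ge e^{nh}$ and $h\ge0$, Theorem~\ref{schatten} gives
\begin{equation}\label{ratio}
\ln\frac{\tr|T_n|^m}{\|T_n\|^m}\le2m\ln q+\frac{Kn}m\qquad\text{for }m\ge4.
\end{equation}
So the logarithm of the number in (i) is at most $m(r+2\ln q)+Kn/m$. Take $m=\sqrt{Kn/(r+2\ln q)}$. If this is less than $4$, the claimed bound exceeds $q^n$ and there is nothing to prove.

A measure as in (ii) is the Parry chain of an irreducible component of $T_n$ with largest spectral radius. Its transition matrix $\Pi$ is reversible, and the eigenvalues of $\Pi$ are among those of $T_n/\|T_n\|$. Let $\pi$ be the stationary distribution. By Jensen's inequality, the mutual information is at most
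\[
\ln\sum_{x,y}\frac{\pi(x)\Pi^j(x,y)^2}{\pi(y)}=\ln\tr\Pi^{2j}.
\]
Now apply \eqref{ratio} with $m=2j$.
\end{proof}

\section{Counterexamples}\label{counter}

The exponent $2$ in Theorem~\ref{main} cannot be increased. For the critical Ising model, Onsager's solution \cite{O} gives
\[
c_m=\frac m2\ln2+\frac12\sum_{j=0}^{m-1}\gamma\Big(\frac{(2j+1)\pi}m\Big),
\qquad\text{where }\sinh\frac{\gamma(\omega)}2=\sin\frac\omega2 .
\]
The function $\gamma$ is smooth on $[0,2\pi]$, with $\gamma'(0)=1$ and $\gamma'(2\pi)=-1$. The Euler--Maclaurin formula then gives $c_m/m-h\sim\pi/(12m^2)$. Taking $k$ independent copies gives $q=2^k$ and multiplies this by $k$. So the constant $K$ must grow at least like $\ln q$.

The nearest neighbor hypothesis cannot be replaced by symmetry alone. Consider the binary SFT in which the four letters around every unit square have even sum. It is invariant under all symmetries of $\Z^2$. Each row equals the previous row or its complement, so $h=0$ and $c_m=\ln2$. The error therefore has order $1/m$. Here the corner flip has the eigenvalue $-1$, so \eqref{psd} fails.

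Finally, Pavlov \cite{Pa} gave a block gluing SFT for which $h_{n+1}-h_n$ has no limit. Without isotropy, much stronger mixing does not help. Recall that a letter is a \textbf{safe symbol} if it may be placed next to every letter in every direction. A nearest neighbor SFT with a safe symbol is strongly irreducible.

\begin{theorem}\label{safe}
There is a $\Z^2$ nearest neighbor SFT with a safe symbol, invariant under reflection in both axes, for which $h_{n+1}-h_n$ does not converge.
\end{theorem}

\begin{proof}
The alphabet is a disjoint union $\{0\}\cup S_1\cup S_2$, where $|S_1|=k^3$, $|S_2|=k^2$, and $k$ is large. The letter $0$ is safe. Two nonzero letters may be horizontal neighbors exactly when they lie in the same class $S_i$. They may be vertical neighbors exactly when they lie in different classes.

A vertical domino has at most $7k^5$ legal fillings, so $h\le\frac12\ln(7k^5)$. If the differences converged, their limit would be $h$. It therefore suffices to prove that $h_{n+1}-h_n\ge3\ln k-B$ for all even $n$ and all large $k$, where $B$ is an absolute constant.

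Call a nonzero letter \emph{correct} if it is in $S_1$ and on an odd row, or in $S_2$ and on an even row. Adjacent nonzero letters are legal exactly when both are correct or both are incorrect.

Let $Z_n$ be the number of legal configurations on $R=[1,l]\times[1,n]$. Fix such a configuration, with $n$ even. Call two sites $*$-adjacent if their $\ell^\infty$ distance is $1$. Let the \emph{frame} be the set of sites outside $R$ which are $*$-adjacent to $R$. Let $\Gamma\subseteq R$ be the set of zeros joined to the frame by a $*$-path of zeros, and put $g=|\Gamma|$.

Let $U$ be a nearest neighbor component of $R\setminus\Gamma$. Define its \emph{rim} to be the set of its sites which are $*$-adjacent to $\Gamma$ or to the frame. The rim contains no zeros. We use Kesten's boundary lemma (see \cite{T}): for a finite $*$-connected set, the sites $*$-adjacent to it in any one component of its complement form a nearest neighbor connected set. Applied to the union of $\Gamma$ and the frame, this shows that the rim is connected. So the rim is entirely correct or entirely incorrect.

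Erase $\Gamma$, and raise every component with an incorrect rim by one row. Distinct components were not adjacent, so they remain disjoint. All rims are now correct. In $[1,l]\times[1,n+1]$ there are $l+g$ vacant sites, and any filling of them by correct letters is legal.

A column which misses $\Gamma$ lies in a single component. Its vacant site is in row $1$ or row $n+1$, and both of these rows are odd. At least $l-g$ columns miss $\Gamma$. So the number of fillings is at least $k^{2(l+g)+(l-g)}=k^{3l+g}$.

The original configuration can be recovered from the new one, given $\Gamma$ and the list of raised components. The union of $\Gamma$ and the frame is a $*$-connected set of $g+2l+2n+4$ sites which contains a fixed site. There are at most $4g+1$ components. So for each $g$, these data take at most $B_0^{g+l+n}$ values, for an absolute constant $B_0$. For $k\ge2B_0$ it follows that
\[
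Z_n\le Z_{n+1}\sum_{g\ge0}B_0^{g+l+n}k^{-3l-g}\le2B_0^{l+n}k^{-3l}Z_{n+1}.
\]
Take logarithms, divide by $l$, and let $l\to\infty$. This gives $h_{n+1}-h_n\ge3\ln k-\ln B_0$.
\end{proof}

\section{Questions}\label{questions}

\begin{question}
Can $(\ln q)^2$ be replaced by $\ln q$ in Theorem~\ref{main}?
\end{question}

This would be optimal, by the Ising example. It would also extend the rate $m^{-2}$ to every dimension. Indeed, a model on $\Z^2\times\Gamma$, with $\Gamma$ a finite graph, is an isotropic planar model with $q^{|\Gamma|}$ letters, and a bound linear in $|\Gamma|$ survives division by the volume.

\begin{question}
Does $m^2(c_m/m-h)$ converge along even $m$ for every isotropic model?
\end{question}

Theorem~\ref{main} shows that this sequence is bounded. A limit would assign a central charge to every finite graph with at least one edge.

\begin{question}
Is $h_{n+2}-h_n=2h+O(n^{-2})$ for every isotropic model, with a constant depending on the model?
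\end{question}

The obstacle is that a free boundary can favor a phase whose entropy is slightly less than $h$. Our argument gives no control over how long such a phase persists as the strip widens.

\end{document}
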